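# Recognizing affine and product-type holographic algorithms with a polynomial gcd

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Guo and Williams proved that one can decide in polynomial time whether a Boolean Holant problem has a holographic reduction to affine or to product-type signatures, even when symmetric signatures are given succinctly. Their proof consists of four separate algorithms. We give a short, self-contained proof with one algorithm. Each of the two classes is defined by a single identity, and the transformation has only one continuous parameter. The problem therefore reduces to a gcd of univariate polynomials. The succinct case follows by omitting repeated equations.

## 1. Introduction

### The theorem

A *signature* of arity $n$ is a function $f:\{0,1\}^n\to\mathbb C$. Its *support* is the set where it is nonzero. We identify $\{0,1\}^n$ with $\mathbb F_2^n$ and write $\oplus$ for addition there. We identify binary signatures with $2\times2$ matrices. A $2\times2$ matrix $M$ acts on signatures by

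$$(M^{\otimes n}f)(x)=\sum_{y\in\{0,1\}^n}f(y)\prod_{j=1}^n M_{x_jy_j}. \tag{1}$$

We consider two classes, both closed under multiplication by scalars.

* The *affine* class $\mathscr A$ consists of the functions $\lambda\,\chi_S(x)\,i^{\ell_1(x)+\dots+\ell_m(x)}$. Here $\lambda\in\mathbb C$, $\chi_S$ is the indicator of an affine subspace $S$, each $\ell_j:\mathbb F_2^n\to\{0,1\}$ is $\mathbb F_2$-affine, and the exponent is an integer sum.
* The *product-type* class $\mathscr P$ consists of the pointwise products of constants, unary functions, equalities $[x_j=x_k]$ and disequalities $[x_j\ne x_k]$.

(In [1] the zero signature is excluded from $\mathscr A$. To follow that convention, begin the affine test by rejecting any input that contains it.)

Let $\mathscr C\in\{\mathscr A,\mathscr P\}$. A set $\mathcal F$ of signatures is *$\mathscr C$-transformable* if some $T\in\mathrm{GL}_2(\mathbb C)$ satisfies

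$$T^{\mathsf T}T\in\mathscr C\qquad\text{and}\qquad (T^{-1})^{\otimes n}f\in\mathscr C\ \text{ for every } f\in\mathcal F,$$

where $n$ always denotes the arity of $f$. We call such a $T$ a *witness*. The matrix $T^{\mathsf T}T$ is the transformed edge signature $[1,0,1]T^{\otimes2}$. Transformability is what it means in [1] for $\operatorname{Holant}(\mathcal F)$ to admit a holographic algorithm based on $\mathscr C$.

A signature is *symmetric* if its value depends only on Hamming weight. It then has the *succinct form* $[f_0,\dots,f_n]$, which lists its values by weight. As in [1], input values lie in a number field $\Bbbk$ of fixed degree.

**Theorem** (Cai–Guo–Williams). *Let $\mathscr C\in\{\mathscr A,\mathscr P\}$. There is a deterministic polynomial-time algorithm that decides whether a finite set $\mathcal F$ of signatures is $\mathscr C$-transformable, and finds a witness if it is. Each signature may be given by its table of $2^n$ values or, if it is symmetric, in succinct form.*

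This contains both main theorems of [1].

### Previous work

The proof in [1] treats four cases separately, using about thirty lemmas and structural results from [2].

* For affine tables, it enumerates up to $O(nN^{16})$ candidate transformations, where $N$ is the table size.
* For product-type tables, it develops unique tensor factorization.
* For each of the two succinct cases, it uses recurrences, an orthogonal invariant, and the classification of transformable symmetric signatures from [2].

Recently Liu and Meng [3] and Liu, Meng and Wang [4] proved dichotomies for complex Boolean Holant problems whose criteria include these two conditions. Their main theorems assert that the criteria are decidable, without stating a polynomial bound. See also [5, Appendix E] on effective algebraic recognition. I know of no proof of the theorem above other than that of [1].

### What is new

The contribution is the proof. It has two elementary lemmas and one algorithm, which handles both classes and both encodings. It needs no tensor factorization, stabilizer groups, or classification of symmetric signatures. The decision procedure extracts no roots of input-dependent polynomials. The succinct case also does not need the assumption, made in [1], that $\mathcal F$ contains a non-degenerate signature of arity at least three.

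The ingredients have the following precedents, although everything needed about them is proved here.

* Identity (P) below is a multiplicative form of the majority–majority–minority multimorphism of Cohen, Cooper, Jeavons and Krokhin [6].
* Identity (A) says that third multiplicative derivatives are trivial. This is the known description of non-classical quadratic phases [7] and of stabilizer states; see [8, §2.2].
* The use of the vectors $(1,\pm i)$ to obtain a diagonal parameter comes from [1].
* Cai and Lu [9] treated admissible bases as an algebraic variety in the setting of matchgates.

## 2. One identity for each class

Write $\operatorname{maj}(x,y,z)$ for the coordinatewise majority of three strings.

**Lemma 1.** *Let $g$ be a signature with support $S$.*

*(a) $g\in\mathscr P$ if and only if, for all $x,y,z\in S$,*

$$g(x)\,g(y)\,g(z)=g(x\oplus y\oplus z)\,g(\operatorname{maj}(x,y,z))^2. \tag{P}$$

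*(b) $g\in\mathscr A$ if and only if, for all $w,x,y,z\in S$,*

$$g(x)\,g(y)\,g(z)\,g(x\oplus y\oplus z)=g(w)\,g(w\oplus x\oplus y)\,g(w\oplus x\oplus z)\,g(w\oplus y\oplus z). \tag{A}$$

*Proof.* Each condition holds for constants and is preserved by pointwise products. So for necessity it suffices to check individual factors.

Both classes and both conditions are invariant under nonzero scaling and under translation $g(x)\mapsto g(x\oplus a)$. The zero signature is in both classes. So for sufficiency we may assume $g(0)=1$.

*(a) Necessity.* Any three bits are a rearrangement of their XOR and two copies of their majority. Hence unary functions satisfy (P). The XOR and the majority of three bits both flip when all three bits flip. Hence these operations preserve equalities and disequalities, and for those factors both sides of (P) equal 1.

*Sufficiency.* View strings as subsets of $\{1,\dots,n\}$. Taking $z=0$ gives

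$$g(x)g(y)=g(x\oplus y)\,g(x\cap y)^2\qquad(x,y\in S).$$

Thus $S$ is closed under symmetric difference and intersection. Its minimal nonempty members $E_1,\dots,E_r$ are therefore disjoint, and $S$ consists exactly of their unions. For disjoint $x,y\in S$ the identity reads $g(x\cup y)=g(x)g(y)$. So $g$ is the product of:

* equalities among the variables within each $E_j$;
* the unary function $[1,g(E_j)]$ on one variable of each $E_j$;
* the unary function $[1,0]$ on each variable outside all the $E_j$.

*(b) Necessity.* An affine subspace is closed under XOR of three points, so its indicator satisfies (A). An $\mathbb F_2$-affine function $\ell$ commutes with XOR of three points. To check the factor $i^{\ell(x)}$, it therefore suffices to check $g(x)=i^x$ on a single bit. Two of the bits $x,y,z$ are equal, and by symmetry we may take $z=y$. Then (A) reads

$$g(x)^2g(y)^2=g(w)^2\,g(w\oplus x\oplus y)^2, \tag{2}$$

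which holds because $g(x)^2=(-1)^x$.

*Sufficiency.* The case $z=y$ of (A) is (2). With $w=0$ it gives

$$g(x\oplus y)=\pm g(x)g(y)\qquad(x,y\in S).$$

Thus $S$ is a linear subspace, and taking $y=x$ shows that $g^4=1$ on $S$. Choose a basis $b_1,\dots,b_r$ of $S$ and linear functions $u_j:\mathbb F_2^n\to\{0,1\}$ with $u_j(b_k)=\delta_{jk}$. Write

$$g(b_j)=i^{c_j},\qquad g(b_j\oplus b_k)=(-1)^{c_{jk}}g(b_j)g(b_k)\quad(j<k),$$

and set

$$h=\chi_S\cdot i^{\sum_j c_ju_j+2\sum_{j<k}c_{jk}u_ju_k}.$$

For bits $u,v$ we have $2uv\equiv u+v+3(u\oplus v)\pmod 4$. Hence $h\in\mathscr A$, and so $h$ satisfies (A).

By construction, $g$ and $h$ agree on sums of at most two basis vectors. Split any longer sum of distinct basis vectors into three nonempty parts $x,y,z$. Identity (A) with $w=0$ determines the value at $x\oplus y\oplus z$ from nonzero values at shorter sums. By induction, $g=h$. ∎

## 3. One unknown

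Let $K=\begin{pmatrix}1&i\\1&-i\end{pmatrix}$. For an invertible matrix $R$, put

$$M_R(t)=R^{-1}\begin{pmatrix}1&0\\0&t\end{pmatrix}K.$$

**Lemma 2.** *For each $\mathscr C\in\{\mathscr A,\mathscr P\}$ there is a fixed finite set $\mathcal R$ of invertible matrices with algebraic entries that has the following property. A set $\mathcal F$ is $\mathscr C$-transformable if and only if, for some $R\in\mathcal R$ and some $t\ne0$,*

$$M_R(t)^{\otimes n}f\in\mathscr C\quad\text{for every }f\in\mathcal F. \tag{3}$$

*In that case $M_R(t)^{-1}$ is a witness.*

*Proof.* Let $\mathcal B$ be the finite set of invertible symmetric $2\times2$ matrices in $\mathscr C$ with entries in $\{0,\pm1,\pm i\}$. We first show that if a witness $T$ exists, then one exists with $T^{\mathsf T}T\in\mathcal B$.

For $\mathscr A$, rescale $T$. For $\mathscr P$, the matrix $T^{\mathsf T}T$ has rank two, so it is not a product of unary functions alone. It is therefore diagonal or antidiagonal. Choose an invertible diagonal $D$ such that the nonzero entries of $DT^{\mathsf T}TD$ equal 1. Then $TD$ is still a witness, because $(D^{-1})^{\otimes n}$ only multiplies a signature by unary functions.

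Next, for each $B\in\mathcal B$, fix a factorization of the binary quadratic form $v^{\mathsf T}Bv$ into two linear forms with algebraic coefficients. The two forms are independent because $B$ is invertible. Put into $\mathcal R$ the two matrices that have these forms as rows, in either order.

For any $T$, the identity $a^2+b^2=(a+ib)(a-ib)$ gives

$$v^{\mathsf T}T^{\mathsf T}Tv=(KTv)_0\,(KTv)_1.$$

Linear factors are unique up to order and scaling. So $T^{\mathsf T}T$ is a nonzero multiple of a member of $\mathcal B$ if and only if $KT=DR$ for some $R\in\mathcal R$ and some invertible diagonal $D$. This says exactly that $T^{-1}$ is a nonzero multiple of some $M_R(t)$ with $t\ne0$. Nonzero scalars do not affect membership in $\mathscr C$, so both directions follow. ∎

## 4. Proof of the theorem

Adjoin to $\Bbbk$ the entries of $K$ and of the matrices in $\mathcal R$. These are absolute constants.

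**The algorithm.** For each $R\in\mathcal R$, do the following, with $t$ an indeterminate.

1. For each $f\in\mathcal F$, compute $g=M_R(t)^{\otimes n}f$. Its values are polynomials in $\Bbbk[t]$ of degree at most $n$.

2. For each such $g$ and all $w,x,y,z\in\{0,1\}^n$, form the polynomial
$$p=\begin{cases}g(x)g(y)g(z)\cdot\big(\text{left side of (P)}-\text{right side of (P)}\big)&\text{if }\mathscr C=\mathscr P,\\[2pt] g(w)g(x)g(y)g(z)\cdot\big(\text{left side of (A)}-\text{right side of (A)}\big)&\text{if }\mathscr C=\mathscr A.\end{cases}$$
Its degree is at most $8n$.

3. Compute the gcd $G$ of all these polynomials, over all $f\in\mathcal F$. If they are all zero, accept and output $M_R(1)^{-1}$. Otherwise write $G=t^eG_0$ with $G_0(0)\neq0$. If $G_0$ is not constant, accept and output $M_R(\tau)^{-1}$, where the algebraic number $\tau$ is specified as any root of $G_0$.

If no $R$ leads to acceptance, reject.

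**Correctness.** Substitute a complex number for $t$. The prefactor in step 2 vanishes exactly when one of its arguments lies outside the support of $g$. By Lemma 1, all the polynomials $p$ therefore vanish at $t$ if and only if (3) holds. Step 3 tests whether they have a common nonzero root. Lemma 2 now gives correctness.

**Tables.** If $f$ is a table with $N=2^n$ entries, step 1 is a direct evaluation of (1). Step 2 produces at most $N^4$ polynomials.

**Succinct signatures.** If $f=[f_0,\dots,f_n]$ is symmetric, then so is $g$. Write $M=M_R(t)$ and group the terms of (1) by the weight of $y$. The value of $g$ at weight $m$ is

$$g_m=\sum_{j=0}^n f_j\cdot[s^j]\Big((M_{00}+M_{01}s)^{n-m}(M_{10}+M_{11}s)^m\Big),$$

where $[s^j]$ extracts the coefficient of $s^j$. So step 1 takes polynomial time.

Since $g$ is symmetric, $p$ does not change when the same permutation is applied to the coordinates of $w,x,y,z$. It therefore depends only on how often each of the 16 possible patterns $(w_j,x_j,y_j,z_j)$ occurs. The 16 counts sum to $n$, so there are at most $(n+1)^{15}$ possibilities. In step 2 we enumerate them and use one tuple for each.

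**The gcd.** In both encodings we obtain polynomially many univariate polynomials, of polynomial degree and coefficient size. Euclid's algorithm finds $G$ in polynomially many field operations, which is the cost measure used in [1].

The bound also holds for bit operations. Let $p_1,\dots,p_q$ be the nonzero polynomials, with $p_1$ of maximum degree $d$. In a Bézout identity $G=\sum_j a_jp_j$, reduce $a_2,\dots,a_q$ modulo $p_1$ and absorb the quotients into $a_1$. Comparing degrees shows that every $a_j$ now has degree at most $d$. Thus $G$ is the monic polynomial of least degree in the linear span of

$$\{t^mp_j: 0\le m\le d,\ 1\le j\le q\}.$$

For each candidate degree, finding such a polynomial is a linear system of polynomial size over $\Bbbk$, and hence over $\mathbb Q$. Gaussian elimination solves it in polynomially many bit operations [10]. ∎

## 5. Remarks

**The constants.** Up to scalars, the quadratic forms in Lemma 2 are

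$$v_0v_1,\qquad v_0^2-\omega v_1^2,\qquad v_0^2+2\omega v_0v_1-\omega^2v_1^2\qquad(\omega^4=1),$$

where the last type occurs only for $\mathscr A$. All of them split over $\mathbb Q(e^{\pi i/4})$, so the only constant that must be adjoined is $e^{\pi i/4}$.

**The exponent.** I have not optimized the number of equations. On succinct inputs the specialized algorithms of [1] are faster, and they also give explicit normal forms.

**Local affine signatures.** The same proof covers the *local affine* class $\mathscr L$ of Cai, Lu and Xia [11], which is not treated in [1]. Put $\alpha=e^{\pi i/4}$. By definition, $g\in\mathscr L$ if the signature $g^\sigma(x)=\alpha^{\sum_j\sigma_jx_j}g(x)$ is affine for every $\sigma$ in the support of $g$.

Up to a common scalar, the nonzero values of such a $g$ are eighth roots of unity. So the proof of Lemma 2 for $\mathscr A$ applies once those entries are allowed in $\mathcal B$. In step 2, use $g(\sigma)$ times the affine polynomial $p$ for $g^\sigma$, over all five-tuples $(\sigma,w,x,y,z)$. This gives at most $N^5$ polynomials for a table and at most $(n+1)^{31}$ for a symmetric signature. Hence $\mathscr L$-transformability is also decidable in polynomial time in both encodings.

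## References

1. J.-Y. Cai, H. Guo and T. Williams. Holographic algorithms beyond matchgates. *Information and Computation* 259 (2018). Preliminary version in ICALP 2014. arXiv:1307.7430.
2. J.-Y. Cai, H. Guo and T. Williams. A complete dichotomy rises from the capture of vanishing signatures. *SIAM Journal on Computing* 45 (2016). arXiv:1204.6445.
3. C. Liu and B. Meng. A dichotomy for complex Boolean Holant with binary disequality. arXiv:2609.00219, 2026.
4. C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081, 2026.
5. C. Liu and B. Meng. A dichotomy for exact quantum circuit amplitudes. arXiv:2611.22899, 2026.
6. D. Cohen, M. Cooper, P. Jeavons and A. Krokhin. The complexity of soft constraint satisfaction. *Artificial Intelligence* 170 (2006).
7. T. Tao and T. Ziegler. The inverse conjecture for the Gowers norm over finite fields in low characteristic. *Annals of Combinatorics* 16 (2012).
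8. J. Briët and D. Castro-Silva. A near-optimal quadratic Goldreich–Levin algorithm. arXiv:2505.13134, 2025.
9. J.-Y. Cai and P. Lu. Holographic algorithms: from art to science. *Journal of Computer and System Sciences* 77 (2011).
10. J. Edmonds. Systems of distinct representatives and linear algebra. *Journal of Research of the National Bureau of Standards* 71B (1967).
11. J.-Y. Cai, P. Lu and M. Xia. Dichotomy for real Holant$^c$ problems. SODA 2018.
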